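\documentclass{article}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\qed{\begin{flushright} {\bf q.e.d.} \end{flushright} }
\newcommand\prf{\noindent {\bf Proof :}  }

\newcommand\gz{\Gamma(0,s,k)}
\newcommand\df{\mbox{Def}}
\newcommand\rw{\mbox{R}^w}
\newcommand\xx{{\mathbf x}}
\newcommand\pp{{\mathbf p}}
\newcommand\qq{{\mathbf q}}
\newcommand\ab{{\mathbf a}}

\begin{document}

\title{A short reduction of extended resolution to the consistency of circuit evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The set of clauses $\gz$ asserts that resolution refutes, in $k$ steps, the
definition of some circuit with $s$ gates and no inputs. Kraj\'{\i}\v{c}ek proved
that a CNF of width $w$ in $n$ variables with an extended resolution refutation
$\pi$ of $k(\pi)$ steps reduces to $\gz$, for some $k = O(n k(\pi))$, by a
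substitution of disjunctions of at most $\max(w,3)$ literals.

We give a simpler proof, in which $\pi$ is copied as it stands. It is neither
made narrow nor restricted, and its inferences need not be examined.
The proof also gives the better bound $k \le 3n + (w+5)k(\pi)$.
\end{abstract}

Let $\Delta$ be a set of clauses in variables $\xx = x_1, \dots, x_n$.
A refutation $\pi$ of $\Delta$ in Tseitin's \cite{Tse} extended resolution ER
is a resolution refutation of $\Delta$ together with the clauses defining a
circuit with inputs $\xx$. If an assignment $\alpha$ satisfied $\Delta$, we could
fix the inputs to $\alpha$ and refute the definition of a circuit without inputs.
This is impossible, as every circuit can be evaluated.

The main theorem of Kraj\'{\i}\v{c}ek \cite[Thm.2.1]{Kra} turns this observation
into a very restricted kind of reduction: every bit of the purported refutation
is a constant or a short disjunction of literals in $\xx$. It is the basis of
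the completeness results in \cite{Kra} for the NP search problems of theories
$V^1_1$ and $V^1_2$.

The proof in \cite{Kra} restricts $\pi$ by $\alpha$ line by line. The
$\xx$-literals of each line then become one of the substituted disjunctions, and
so $\pi$ must first be made narrow. That step is stated there without proof;
carrying it out means naming parts of clauses by new extension variables and
simulating the inferences on the names. The substitution is then defined by
cases according to the inference used, and it is checked against each group of
clauses of $\gz$.

We do not restrict $\pi$ at all. We put $n$ constant gates holding $\alpha$ in
front of the circuit and rename $\xx$ to these gates. The renamed $\pi$ is
independent of $\alpha$, so its width and its inferences play no role. All that
remains is to derive the renamed clauses of $\Delta$, and each of them is a
weakening of the unit clause defining one of the new gates. We look for that
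gate by testing one literal per line. The syntactic check is replaced by the
observation that validity is enough (Lemma \ref{valid}).

Two devices are taken from \cite{Kra}: a disjunction is substituted for the
variable recording the presence of the constant $1$ in a line, and a literal
chooses between two weakenings. Copying variables by extension is standard.
Search problems asking for an error in a purported proof, and reductions to
them, were also studied by Beckmann and Buss \cite{BB}, Goldberg and
Papadimitriou \cite{GP}, Buss, Fleming and Impagliazzo \cite{BFI} and recently by
Fleming, Grosser, Pitassi and Robere \cite{FGPR}. Our argument shares their
general point of view. They work with other problems and with polynomial time or
decision tree reductions, and we are not aware of an earlier alternative proof
of the theorem about substitutions.

Section \ref{form} recalls the definitions and Section \ref{red} contains the
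whole proof. No result from the literature is used.

\section{Formalization: labelled lines and sets $\gz$} \label{form}

Clauses are sets of literals. Lines of proofs may also contain the constant $1$.
The system $\rw$ has three rules:
\begin{itemize}
\item {\em 1-axiom}: infer any clause containing $1$,
\item {\em weakening}: from $D$ infer any $D' \supseteq D$,
\item {\em resolution}: from $D \ni \ell$ and $D' \ni \neg \ell$ infer
$(D \cup D') \setminus \{\ell, \neg \ell\}$.
\end{itemize}
(A resolution step in the usual sense whose conclusion retains $\ell$ or
$\neg \ell$ is a weakening of one of the premises.)

A circuit $C$ is a list of instructions, one for each gate. The instructions
available for a gate $y$, and their defining clauses, are as follows. Here
$y', y''$ are earlier gates, possibly equal.
$$
\begin{array}{lll}
y := x_i & \quad & \{y, \neg x_i\},\ \{\neg y, x_i\}\\
y := 1 && \{y\}\\
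y := 0 && \{\neg y\}\\
y := \neg y' && \{y, y'\},\ \{\neg y, \neg y'\}\\
y := y' \vee y'' && \{\neg y', y\},\ \{\neg y'', y\},\ \{\neg y, y', y''\}\\
y := y' \wedge y'' && \{y', \neg y\},\ \{y'', \neg y\},\ \{y, \neg y', \neg y''\}
\end{array}
$$
Let $\df_C$ be the set of the defining clauses of all gates. As in \cite{Kra}, an
ER-refutation $\pi$ of $\Delta$ is a refutation of $\Delta \cup \df_C$, where the
gates of $C$ are the extension variables; we allow all rules of $\rw$ in it.
Each gate is introduced by a line of $\pi$, so $C$ has at most $k(\pi)$ gates,
where $k(\pi)$ is the number of lines. (If the extension rule is stated for two
literals, compute each of them by at most two gates and resolve these away.
This changes $k(\pi)$ by a constant factor.)

\bigskip

Let $s \geq 1$ and $k \geq 3s$. The variables of $\gz$ describe $k$ lines, each
consisting of a clause in $y_1, \dots, y_s$ and a {\em label}. For $r \le s$, the
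legal labels of the triple of lines $3r-2, 3r-1, 3r$ are the instructions for
$y_r$ that mention no input. An instruction prescribes the clauses of the triple:
they are its defining clauses, followed by copies of $\{1\}$ if needed. A legal
label of a line $u > 3s$ names a rule, its premises among the earlier lines and,
for resolution, the literal $\ell$. A line is {\em correct} if its label is legal
and its clause is obtained as the label says.

For $u \le k$ and $1 \le r \le s$, variables $q^u_0$, $q^u_r$ and $q^u_{-r}$ say
that line $u$ contains $1$, $y_r$ and $\neg y_r$, respectively. The label is coded
by variables $\pp_u = p_{u,1}, \dots, p_{u,t}$, where $t = \lceil 3 \log k \rceil$.
Any coding will do, the same one being used for the three lines of a triple.
We write clauses as sequents, and $\pp_u(\ab)$ stands for the $t$ literals
expressing that $\pp_u = \ab$. The set $\gz$ has the following clauses.

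\begin{enumerate}
\item[$\gamma$0.] $p_{u,h} \rightarrow p_{u',h}$, for $h \le t$ and $u, u'$ in the
same triple.

\item[$\gamma$1,3.] $\pp_u(\ab) \rightarrow\ $, if $\ab$ codes no legal label of
line $u$.

\item[$\gamma$2.] If $u \le 3s$ and $\ab$ codes a legal label: for every $i$,
either $\pp_u(\ab) \rightarrow q^u_i$ or $\pp_u(\ab) \rightarrow \neg q^u_i$,
according to the clause that the label prescribes.

\item[$\gamma$4.] If $u > 3s$ and $\ab$ codes
\begin{enumerate}
\item resolution of lines $v, v'$ on the literal with index $i$:
$$
\pp_u(\ab) \rightarrow q^v_i \qquad
\pp_u(\ab) \rightarrow q^{v'}_{-i} \qquad
\pp_u(\ab) \rightarrow \neg q^u_i \qquad
\pp_u(\ab) \rightarrow \neg q^u_{-i}
$$
and, for all $j \neq i, -i$,
$$
\pp_u(\ab), q^v_j \rightarrow q^u_j \qquad
\pp_u(\ab), q^{v'}_j \rightarrow q^u_j \qquad
\pp_u(\ab), q^u_j \rightarrow q^v_j, q^{v'}_j\ ,
$$
\item weakening of line $v$: $\ \pp_u(\ab), q^v_i \rightarrow q^u_i$, for all $i$,
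\item a 1-axiom: $\ \pp_u(\ab) \rightarrow q^u_0$.
\end{enumerate}

\item[$\gamma$5.] $\rightarrow \neg q^k_i$, for all $i$.
\end{enumerate}

Thus $\gz$ says that the labels in each triple agree, every line is correct and
the last line is empty. Beyond this meaning we need only one feature of the list:
{\em no clause contains more than one negated $\qq$-variable.}

The list in the arXiv version of \cite{Kra} omits $\gamma$0 and the case $j = 0$
of $\gamma$4(a). We include them because both are needed for the set to be
unsatisfiable. A reduction is a condition on each clause separately, so our
theorem applies to the shorter list as well.

\section{The reduction} \label{red}

A {\em clause-substitution} $\sigma$ replaces each variable of $\gz$ by a constant
or by a disjunction of literals in $\xx$. Its {\em width} is the largest number of
literals in these disjunctions. Following \cite{Kra}, $\Delta$ {\em reduces to}
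$\gz$ by $\sigma$ if for every $D \in \gz$ one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma(D)$ is a 1-axiom,
\item[(b)] $\sigma(D)$ is a sequent $\Pi, \bigvee E \rightarrow \bigvee F, \Sigma$
for some sets of literals $E \subseteq F$,
\item[(c)] some clause of $\Delta$ is a subset of $\sigma(D)$.
\end{enumerate}
As in the proof in \cite{Kra}, sequents are only a notation for clauses. A literal
may be moved across the arrow by negating it, disjunctions in the succedent are
merged with the rest of it, and false disjuncts $0$ are dropped.

\begin{lemma} \label{valid}
Let $\sigma$ be a clause-substitution giving each $\pp$-variable a constant or a
single literal, and let $D \in \gz$. If $\sigma(D)$ is true under all assignments,
then (a) or (b) holds.
\end{lemma}

\prf
Suppose that (a) fails. At most one $\qq$-variable is negated in $D$, so
$\sigma(D)$ is either $\rightarrow \bigvee F$ or $\bigvee E \rightarrow \bigvee F$,
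for sets of literals $E$ and $F$. If $F$ contains a pair $x, \neg x$, then
$\sigma(D)$ can be written as $\Pi, x \rightarrow x, \Sigma$, which is (b).
Otherwise $F$ can be falsified, so $\sigma(D)$ has the second form. A literal in
$E \setminus F$ could be made true while falsifying $F$. Hence $E \subseteq F$.
\qed

\begin{theorem} \label{main}
Let $\Delta$ be a set of clauses in $n \geq 1$ variables, each with at most $w$
literals, and let $\pi$ be an ER-refutation of $\Delta$. There are $s$ and $k$ with
$$
3s\ \le\ k\ \le\ 3n + (w+5)k(\pi)
$$
and a clause-substitution of width at most $\max(w,1)$ by which $\Delta$ reduces
to $\gz$.
\end{theorem}

A clause has at most $2n$ literals, so we may take $w \le 2n$ and get
$k = O(n k(\pi))$. The statement therefore includes \cite[Thm.2.1]{Kra}.

\medskip

\prf
Let the circuit $C$ of $\pi$ have $g$ gates and put $s := n + g$. Let $*$ denote
the renaming that sends $x_i$ to $y_i$ and the $r$-th gate of $C$ to $y_{n+r}$.
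For $\alpha \in \{0,1\}^n$, let $C_\alpha$ be the circuit without inputs that starts
with
$$
y_1 := \alpha_1\ ,\ \dots\ ,\ y_n := \alpha_n
$$
and continues with the renamed instructions of $C$, where $y := x_i$ is written as
$y^* := y_i \vee y_i$. The last $g$ gates do not depend on $\alpha$, and their
defining clauses are exactly the renamed clauses of $\df_C$.

For each $\alpha$ write down the following labelled lines.

\begin{enumerate}
\item {\em The $3s$ lines defining $C_\alpha$}, labelled by its instructions.
Note that if a literal $\ell \in \{x_i, \neg x_i\}$ is true under $\alpha$, then
line $3i-2$ is $\{\ell^*\}$.

\item {\em For each clause $A = \{\ell_1, \dots, \ell_m\}$ of $\Delta$ used in $\pi$,
a block of lines} $B_m, B_{m-1}, \dots, B_0$, in this order, where
$$
B_j\ :=\ \left\{
\begin{array}{ll}
A^* \cup \{1\} & \mbox{if $\alpha$ satisfies $\ell_1 \vee \dots \vee \ell_j$,}\\
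A^* & \mbox{otherwise.}
\end{array} \right.
$$
In particular, $B_0 = A^*$. Label $B_m$ as a 1-axiom; this is correct iff $\alpha$
satisfies $A$. For $j = m, \dots, 1$, label $B_{j-1}$ as a weakening of
$\{\ell_j^*\}$ from item 1 if $\ell_j$ is true, and as a weakening of $B_j$ if
$\ell_j$ is false. This is always correct: in the first case $\ell_j^* \in A^*$,
and in the second case $B_{j-1} = B_j$.

\item {\em The renamed refutation $\pi^*$}, with its own inferences. Each initial
clause coming from $\df_C$ or $\Delta$ has already appeared, in item 1 or as a line
$B_0$, and is labelled as a weakening of that line.
\end{enumerate}

The last line is empty, and all lines are correct except possibly the first lines
of the blocks. The positions of the lines do not depend on $\alpha$, and their
number $k$ satisfies
$$
3s\ \le\ k\ \le\ 3(n+g) + (w+1)k(\pi) + k(\pi)\ \le\ 3n + (w+5)k(\pi)\ .
$$

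These lines give each variable of $\gz$ a value, and we let $\sigma$ express this
value as a function of $\alpha$. If $u$ is the position of a line $B_j$, then
$$
\sigma(q^u_0)\ :=\ \ell_1 \vee \dots \vee \ell_j \qquad
\mbox{(the constant $0$ if $j = 0$).}
$$
Every other variable depends on at most one bit of $\alpha$: the triple for $y_i$,
$i \le n$, depends on $\alpha_i$, the label of $B_{j-1}$ depends on the value of
$\ell_j$, and everything else is fixed. A Boolean function of one bit is a constant
or a literal. So $\sigma$ is a clause-substitution of width at most $\max(w,1)$ to
which Lemma \ref{valid} applies.

Now let $D \in \gz$. Suppose that $D$ is the clause
$\pp_u(\ab) \rightarrow q^u_0$, where $u$ is the first line of the block for some
$A$ and $\ab$ is the code we gave to its label. Then $\sigma(D) = A$, and (c) holds.
Any other $D$ is satisfied by our lines for every $\alpha$. Thus $\sigma(D)$ is true
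under all assignments, and Lemma \ref{valid} gives (a) or (b).
\qed

\section{Concluding remarks}

In terms of search problems, the proof says the following. Each bit of the
purported refutation can be computed with at most $\max(w,1)$ queries to $\alpha$.
Any error found in it is at the first line of a block, and the clause of $\Delta$
belonging to that block is false under $\alpha$. This is the form in which the
theorem enters the completeness results \cite[Cor.2.2 and Thm.3.1]{Kra}. Their
other ingredient is the translation of bounded arithmetic into propositional
proofs, to which we add nothing.

If decision trees of depth $w$ were allowed in place of disjunctions, each block
could be replaced by the single line $A^*$, labelled as a weakening of
$\{\ell^*\}$ for the first true literal $\ell \in A$ when there is one. The bits of
such a label need not be disjunctions of literals. This is the only reason for
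the blocks, and the only source of the factor $w$ in the bound on $k$.

\end{document}
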